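# Tuning an electron qubit and a thermal nuclear magnon to complete coherent exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

Nuclear polarization tunes the coupling of a quantum-dot electron to the surrounding nuclear spins. The quantity tuned so far, the magnon activation rate, is set by thermal fluctuations, and complete transfer of a qubit has relied on a cold magnon. Here we show analytically that transfer is governed by a different rate $G$, fixed by the commutator of the transverse nuclear field. In a large ensemble, no control protocol stores a qubit in a time much shorter than $1/G$. An explicit sequence of electron pulses of duration $T$ stores it with infidelity below $\frac12e^{-(GT/30)^2}$ at any magnon temperature, up to corrections of order $1/NP^2$ for $N$ nuclei at polarization $P$. No dark state is needed. Flip-flop transfer and magnon cooling, in contrast, both take a time that diverges with the magnon temperature. The Overhauser shift tunes $G$ from zero to a maximum which, for the measured GaAs $g$-factor anisotropy, is 9.6 times the largest value available at positive shifts. With ideal pulses and measured hyperfine parameters, our shortest sequence has a leading-order fidelity of 0.82 at 7% polarization.

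## I. Introduction

A spin qubit coupled to a dense spin ensemble has a built-in quantum register, provided that the coupling can be adjusted and can carry a quantum state in both directions. In a semiconductor quantum dot (QD), the register is a collective nuclear excitation, or magnon [1,2]. Shofer *et al.* [3] showed that in a GaAs QD the Overhauser shift changes the tilt of the electron quantization axis, and with it the non-collinear hyperfine coupling. They used this to vary the magnon activation rate by a factor of two. Their ensemble was thermal, so the rate they tuned is a root-mean-square (rms) value over a broad distribution of Rabi frequencies.

Schemes that transfer a qubit have instead sought a cold magnon. Denning *et al.* [4] predicted a fidelity of 0.9 at 50% polarization. Jing *et al.* [5] predicted a worst-case fidelity above 0.8 at 30%, or at 20% for a favorable polarization profile. Both use a flip-flop interaction and lose fidelity as the polarization falls. Appel *et al.* [6] pumped one isotope into a dark state [2] with 60% polarization and measured a storage fidelity of 0.686. The encoding proposed recently by Franke and Gangloff [7] also starts from an extremal collective state.

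In this work, we show that the interaction of Ref. [3] can be tuned to a complete coherent exchange while the magnon remains hot. We identify the rate $G$ that limits every protocol and derive its dependence on the Overhauser shift. We then construct sequences that reach any chosen fidelity in a temperature-independent multiple of $1/G$. The polarization required is no longer a fixed fraction of full polarization: it need only be large compared with the statistical value $N^{-1/2}$. All results are analytical, and the proofs are in the Supplemental Material.

The construction draws on several established ideas. Pulse trains generate conditional nuclear rotations [7,8] and filter out unwanted species [9]. Anticommuting displacements define a qubit inside an oscillator [10], and conditional displacements can carry a qubit through a field prepared in a pure state [11]. They also tolerate thermal occupation in gates, cat-state preparation and sensing [12]. What we add is temperature-independent storage and retrieval using only the qubit's own controls, its validity for an inhomogeneous spin ensemble, and a matching speed limit.

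## II. The electro-nuclear Hamiltonian and its magnon

We use the secular Hamiltonian of Ref. [3], keeping a separate hyperfine constant $a_j$ and Larmor frequency $\omega_j$ for each spin-3/2 nucleus ($\hbar=1$):

$$
\mathcal H=\mathcal H_c(t)+\sum_j\omega_jI_z^j+S_z\sum_ja_j\left(\cos\varphi\,I_z^j+\sin\varphi\,I_x^j\right).\tag{1}
$$

Here $S_z$ lies along the electron quantization axis. The term $\mathcal H_c$ contains the electron controls and absorbs the mean Overhauser shift $\delta_{\rm oh}$. The tilt $\varphi$ obeys [3]

$$
\sin\varphi=\frac{\omega_e^0\sin\varphi_0}{\omega_e},\qquad
\omega_e^2=(\omega_e^0)^2+2\omega_e^0\delta_{\rm oh}\cos\varphi_0+\delta_{\rm oh}^2,\tag{2}
$$

where $\omega_e^0$ and $\varphi_0$ are the splitting and tilt without polarization. We write $b_j=a_j\sin\varphi$ for the non-collinear couplings.

The nuclei start in a product of states diagonal in $I_z^j$, with $m_j=\langle I_z^j\rangle$. One species, the register, has $N$ nuclei, Larmor frequency $\omega$ and uniform polarization $P=2|m_j|/3$. The other species are unpolarized spectators, whose Larmor frequencies are not odd multiples of $\omega$. Large $N$ means a larger dot of the same shape and material, so that $a_j=O(1/N)$.

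The register's transverse fields $\sum_jb_jI_x^j$ and $\sum_jb_jI_y^j$ have a commutator of mean $\pm iG^2$, where

$$
G^2=\sum_jb_j^2|m_j|.\tag{3}
$$

Divided by $G$, they become the quadratures of an oscillator when $NP^2\gg1$. This oscillator is the magnon. Its thermal occupation $\bar n$ is given by

$$
\bar n+\tfrac12=G^{-2}\sum_{j\in\rm reg}b_j^2\langle(I_x^j)^2\rangle\simeq\frac5{6P}\qquad(P\ll1).\tag{4}
$$

We test the exchange with a write–read cycle. The write lasts $T_w$, after which the electron is discarded and the nuclei precess freely. A fresh electron then performs the read in a time $T_r$. The fidelity averaged over input states is $F=(1+2F_e)/3$, where $F_e$ is the entanglement fidelity. A classical memory reaches at most $F=2/3$.

## III. Bounding the exchange rate

The write can influence the read only if the nuclear fields acting during the two stages fail to commute. This is the principle behind Lieb–Robinson bounds on signalling [13]. For Eq. (1), we obtain (Sec. S1)

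$$
\arcsin\sqrt{F_e}\le\frac\pi6+\frac14\left(G^2+G_0^2\right)T_wT_r\,e^{a_{\max}(T_w+T_r)},\tag{5}
$$

with $G_0^2=\frac92\sin\varphi\,(\sum_ja_j^4)^{1/2}$.

Equation (5) holds at every $N$. It allows arbitrary electron controls, ancillas, resets and feedback within either stage. Any preparation of the nuclei by the electron, after the polarization has been set, counts as part of the write.

At fixed $P$ and large $N$, $G_0^2/G^2=O(N^{-1/2})$, and the exponential tends to one for times of order $1/G$. If each stage lasts at most $T$, the fidelities $2/3$, $5/6$ and $1$ therefore require

$$
GT\ge1.02,\qquad GT\ge1.44,\qquad GT\ge2.04,\tag{6}
$$

respectively. The thermal amplitude of the nuclear field, which sets the activation rate of Ref. [3], does not help. That rate is finite at zero polarization, where $G$ vanishes and only the finite-size term $G_0$ remains.

The established routes fall far short of this limit for a hot magnon. A sideband or Hartmann–Hahn write conserves the total number of excitations. For any time-dependent amplitude, phase and detuning of such a write, and for any read, the oscillator limit gives (Sec. S5)

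$$
F\le\frac23+\frac{GT_w}{3\sqrt{2(\bar n+1)}}.\tag{7}
$$

Cooling the magnon to its ground state beforehand takes at least $\sqrt{8\bar n}/G$, by any method based on Eq. (1). Both routes thus need a time of order $\sqrt{\bar n}/G$ or longer.

## IV. Tuning the exchange rate

Polarization enters $G$ twice, through the commutator and through the tilt. With $\bar a=\sum a_j^2/\sum a_j$, summed over the register, Eqs. (2) and (3) give

$$
G=\omega_e^0\sin\varphi_0\,\sqrt{\frac{\bar a\,|\delta_{\rm oh}|}{(\omega_e^0)^2+2\omega_e^0\delta_{\rm oh}\cos\varphi_0+\delta_{\rm oh}^2}}.\tag{8}
$$

Unlike the $1/\omega_e$ law for the activation rate, this has a zero and two maxima. Dividing the denominator by $|\delta_{\rm oh}|$ shows that the maxima lie at $\delta_{\rm oh}=\pm\omega_e^0$, with

$$
G_+=\sqrt{\bar a\omega_e^0}\,\sin\frac{\varphi_0}2,\qquad
G_-=\sqrt{\bar a\omega_e^0}\,\cos\frac{\varphi_0}2.\tag{9}
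$$

Reference [3] reports $\omega_e^0/2\pi=3$ GHz, $\sin\varphi_0=0.207$ and $a/2\pi=0.28$ MHz for $^{75}$As. These values give $G_+/2\pi=3.0$ MHz and $G_-/2\pi=29$ MHz, a ratio of $\cot(\varphi_0/2)=9.6$. That experiment covered $0\le\delta_{\rm oh}\le\omega_e^0$, over which $G$ rises while the activation rate falls. The larger maximum lies at negative shift and is almost independent of the anisotropy.

## V. Completing the exchange in a thermal ensemble

We now show that the rate $G$ can be reached, up to a constant factor, at any temperature. We take the electron pulses to be instantaneous. A train of $\pi$ pulses multiplies $S_z$ by a sign $y(t)$, and we use two kinds:

- A cosine train has $y=\pm\operatorname{sgn}\cos\omega t$ and lasts a whole number of half periods.
- A sine train has $y=\pm\operatorname{sgn}\sin\omega t$ and lasts a whole number of periods.

Each starts at a multiple of $\pi/\omega$, and each refocuses the collinear term of Eq. (1). In the oscillator limit, trains of lengths $t_1$ and $t_2$ generate $e^{\mp i\sigma X/2}$ and $e^{\mp i\sigma Y/2}$. The Pauli operator $\sigma$ is selected by electron rotations before and after the train, and

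$$
X=\frac{2t_1}\pi\sum_{j\in\rm reg}b_jI_x^j,\qquad Y=\pm\frac{2t_2}\pi\sum_{j\in\rm reg}b_jI_y^j.
$$

We choose the sign of $Y$ so that

$$
[Y,X]=i\Theta,\qquad\Theta=\frac4{\pi^2}G^2t_1t_2.\tag{10}
$$

The write is

$$
W=e^{i\sigma_zX/2}\,V(Y+\alpha)\,e^{-i\sigma_zX/2},\tag{11}
$$

where $V$ is an electron rotation built from sine trains and $\alpha$ is an adjustable offset. The read applies $W^\dagger$ to a fresh electron in $|{\uparrow}\rangle$, using the same trains in reverse order and with opposite signs.

The shortest choice is a single sine train, $V(\Phi)=e^{-i\sigma_y\Phi/2}$. Averaged over $\alpha$, its fidelity is independent of the magnon state (Sec. S2):

$$
F=\frac12+\frac13\sin^2\frac\Theta2.\tag{12}
$$

For a hot magnon, the spread of $Y$ performs this average by itself. Thermal fluctuations therefore do not damp the oscillation in Eq. (12), and the exchange angle $\Theta$ is set by the pulse timing and by $\delta_{\rm oh}$.

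At $\Theta=\pi$ and $t_2=2t_1$, we obtain $F=5/6$ in a time $\sqrt{2\pi^3}/G=7.9/G$. This is within a factor of 5.5 of the limit in Eq. (6). For comparison, a Hartmann–Hahn swap into an already prepared dark state takes $4.4/G$.

The residual error has a simple origin. At $\Theta=\pi$, the operators $e^{iX}$ and $e^{iY}$ anticommute and define a qubit inside the magnon [10]. The value of $Y$ modulo $\pi$ commutes with both, and it acts as an unknown angle in the middle rotation. We remove its effect in two steps.

First, we replace the middle train by a composite rotation [14] of $n$ sine trains, with $n$ odd. For $\alpha=-\pi/2$ and any magnon state, this gives (Sec. S3)

$$
1-F\le\tfrac13\langle\sin^{n+1}Y\rangle.\tag{13}
$$

Errors then arise only near $Y=\pi/2$ modulo $\pi$.

Second, we empty that region before the electron receives its input state. A composite rotation flags the region, a conditional displacement moves its population by $\pi/2$, and the electron is reset once. This locking step adapts Overhauser feedback [15] and grid-state stabilization [16]. It removes at most one bit of entropy, so the magnon stays hot.

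Including the locking step, the write lasts $T=\frac52t_1+3nt_2$, and the read is shorter. Minimizing $T$ at $\Theta=\pi$ gives $GT=\sqrt{15\pi^3n/2}$, and we arrive at our main result (Secs. S3 and S4):

$$
\boxed{\;1-F\le\frac12\left(\frac{16}{27}\right)^{(n+1)/2}+O\!\left(\frac1{NP^2}\right)\le\frac12e^{-(GT/30)^2}+O\!\left(\frac1{NP^2}\right)\;}\tag{14}
$$

The first term is independent of temperature. The second, whose coefficient depends on $n$, contains all effects of finite $N$, unequal couplings, the Knight field and the spectators.

For $NP^2\to\infty$, an infidelity $\epsilon$ is thus reached in a time $O(\sqrt{\ln(1/\epsilon)})/G$. At fixed $\epsilon$, this matches Eq. (6) up to a constant and improves on both routes of Sec. III by a factor of order $\sqrt{\bar n}$. The conclusion also holds for the worst input state, whose infidelity is at most $3(1-F)$.

The shortest sequences do better than the bound (14). In the oscillator limit with $\bar n\to\infty$, their fidelities are:

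| Sequence | $GT$ | $F$ |
|---|---|---|
| $n=1$, no locking | 7.9 | 0.833 |
| $n=1$, with locking | 15.2 | 0.917 |
| $n=3$, with locking | 26.4 | 0.972 |

## VI. Evaluating the exchange in a GaAs dot

For the three-train sequence at $\Theta=\pi$, averaged over $\alpha$, the leading corrections at fixed $P$ are (Sec. S4)

$$
F=\frac56-\frac{\operatorname{Var}\hat\Theta}{12}-\frac{\chi_1^2}8-\frac{\chi_2^2}{12}+O(N^{-3/2}).\tag{15}
$$

The operator $\hat\Theta$ is $\Theta$ with $G^2$ replaced by $\pm\sum_{\rm reg}b_j^2I_z^j$. The quantity $\chi_1$ is the rms electron phase imparted by the spectators during the first and last trains of the cycle. The quantity $\chi_2$ is the same for the two sine trains.

We evaluate Eq. (15) for the dot of Ref. [3], with equal couplings, $N=3.8\times10^4$ arsenic nuclei carrying the polarization, and $\omega/2\pi=44$ MHz. The Larmor frequencies of $^{75}$As, $^{69}$Ga and $^{71}$Ga are close to the ratio $5:7:9$. Trains of 5, 10 and 5 half periods therefore nearly cancel both gallium isotopes. This write lasts 227 ns and contains about twenty $\pi$ pulses.

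The condition $\Theta=\pi$ is met at $\delta_{\rm oh}/2\pi=-1.08$ GHz, where $P=6.8\%$ and $\bar n\simeq12$. Polarization fluctuations cost 0.003 in fidelity and the spectators less than 0.007 (Sec. S6). To leading order, $F\simeq0.82$. Spectral overlap between species was the largest error in Ref. [6], with a simulated infidelity of 23%.

These numbers describe Eq. (1) with ideal pulses and are not a forecast for an existing apparatus. They omit finite pulse length, laser-induced spin relaxation, non-secular hyperfine terms and quadrupolar shifts. Two limitations deserve emphasis.

First, a hot register is more sensitive to nuclear dephasing than a dark state, by a factor of order $\bar n$. If the 75 kHz quadrupolar shift quoted in Ref. [3] is taken as the satellite splitting, we estimate a further loss of about 0.1 for an immediate read (Sec. S6). Longer storage or longer sequences would need strain compensation or nuclear refocusing.

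Second, this dot is too small to exploit the maximum $G_-$ fully. There, $\omega_e$ is only about seven times the rms nuclear field, and $G$ is comparable to the spacing of the Larmor frequencies.

## VII. Conclusion and outlook

We have identified the rate at which an electron qubit and a nuclear magnon can exchange a quantum state, and we have shown how the Overhauser shift tunes it. In a large ensemble this rate limits every protocol. Electron pulses alone attain it up to a constant factor, with arbitrarily small error and at any magnon temperature. Within the secular model, high polarization and dark states are therefore not requirements for a nuclear register.

The constants in Eqs. (6) and (14) are not optimal, and we do not know whether the factor $\sqrt{\ln(1/\epsilon)}$ is necessary. The practical next step is to combine these sequences with quadrupolar refocusing. Since the oscillator results use only conditional displacements, they also apply to mechanical and microwave modes that are difficult to cool.

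---

# Supplemental Material

## S1. Speed limit

We represent measurements and resets by unitaries on ancillas. In the interaction picture of the controls and the nuclear Zeeman term, the write and read Hamiltonians are

$$
H_w=\Sigma_w(t)B(t),\qquad H_r=\Sigma_r(t')B(t'),\qquad B(t)=\sum_ja_j\,\mathbf n_j(t)\cdot\mathbf I^j.
$$

Here $\mathbf n_j=(\eta\cos\omega_jt,-\eta\sin\omega_jt,\cos\varphi)$ and $\eta=\sin\varphi$. The operators $\Sigma_w$ and $\Sigma_r$ have norm $1/2$. They commute with each other, because they act on different electrons and ancillas.

Let $\psi$ be the purified initial state, with the input maximally entangled with a reference qubit. Let $\Pi$ project the reference and the output onto the same Bell state. Then $F_e=\|\Pi U_rU_w\psi\|^2$, where $U_w$ and $U_r$ are the two propagators.

In the opposite order,

$$
\|\Pi U_wU_r\psi\|^2=\|\Pi U_r\psi\|^2=\tfrac14.
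$$

This holds because $U_w$ commutes with $\Pi$, and because in $U_r\psi$ the reference is maximally mixed and uncorrelated with the output.

The path $U_w(T_w,t)\,U_r\,U_w(t,0)\psi$ joins the two orderings. By Duhamel's formula, its length is at most

$$
L=\frac14\int dt\int dt'\,\big\|[B(t),B(t')]\,\psi_{t,t'}\big\|,
$$

where $\psi_{t,t'}$ is $\psi$ evolved through the write up to $t$ and then through the read up to $t'$. The angle $\arcsin\|\Pi\,\cdot\,\|$ changes by no more than the path length. Hence $\arcsin\sqrt{F_e}\le\pi/6+L$.

To bound the integrand, we define for any state $\chi$

$$
d_z=\sup_{|c_j|\le1}\Big\|\sum_ja_j^2c_jI_z^j\,\chi\Big\|,\qquad
d_\perp=\sup_{|\mathbf c_j|\le1,\ \mathbf c_j\perp\hat z}\Big\|\sum_ja_j^2\,\mathbf c_j\cdot\mathbf I^j\,\chi\Big\|.
$$

The commutator is $i\sum_ja_j^2[\mathbf n_j(t)\times\mathbf n_j(t')]\cdot\mathbf I^j$. The cross product has a longitudinal part of at most $\eta^2$ and a transverse part of at most $2\eta$. The integrand is therefore at most $\mathcal D=\eta^2d_z+2\eta d_\perp$.

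For a nuclear operator $O$, the norm $\|O\chi\|$ grows at a rate of at most $\frac12\|[O,B]\chi\|$. The same cross-product rule then gives

$$
\dot d_z\le\tfrac12a_{\max}\eta\,d_\perp,\qquad
\dot d_\perp\le\tfrac12a_{\max}(\eta\,d_z+d_\perp),
$$

understood in integrated form. It follows that $\dot{\mathcal D}\le a_{\max}\mathcal D$.

In the initial product state, each norm is bounded by its mean plus its standard deviation:

$$
d_z\le\sum_ja_j^2|m_j|+\tfrac32\Big(\sum_ja_j^4\Big)^{1/2},\qquad
d_\perp\le\tfrac32\Big(\sum_ja_j^4\Big)^{1/2}.
$$

Thus $\mathcal D\le G^2+G_0^2$ initially, and Grönwall's inequality yields Eq. (5).

## S2. Fidelity in the oscillator limit

The trains follow from

$$
\int_0^{t_1}\operatorname{sgn}(\cos\omega t)\,e^{i\omega t}dt=\frac{2t_1}\pi,\qquad
\int_0^{t_2}\operatorname{sgn}(\sin\omega t)\,e^{i\omega t}dt=\frac{2it_2}\pi.
$$

For an oscillator, time ordering adds only a global phase, since $\sigma^2=1$.

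Let $r=e^{-iX/2}$ and $\Phi=Y+\alpha$. Then $r^{-1}\Phi r=\Phi+\Theta/2$ and $W=r^{-\sigma_z}Vr^{\sigma_z}$. We write

$$
V(\Phi)=\begin{pmatrix}u&-v^*\\v&u^*\end{pmatrix},\qquad|u|^2+|v|^2=1.
$$

Replacing the electron is equivalent to resetting it, so the cycle has the Kraus operators $K_o=W^\dagger|{\uparrow}\rangle\langle o|W$, with $o={\uparrow},{\downarrow}$. The entanglement fidelity is

$$
F_e=\sum_o\langle k_o^\dagger k_o\rangle,\qquad k_o=\tfrac12\operatorname{tr}_eK_o.
$$

Multiplying out the matrices gives

$$
k_\uparrow=\tfrac12\left[|u(\Phi+\tfrac\Theta2)|^2+|v(\Phi-\tfrac\Theta2)|^2\right],\qquad
k_\downarrow=\tfrac12r^2\,v(\Phi+\tfrac\Theta2)\left[u^*(\Phi+\tfrac{3\Theta}2)-u^*(\Phi-\tfrac\Theta2)\right].\tag{S1}
$$

For one sine train, $u=\cos(\Phi/2)$ and $v=\sin(\Phi/2)$, so that

$$
k_\uparrow=\tfrac12\left(1-\sin\Phi\,\sin\tfrac\Theta2\right),\qquad
k_\downarrow=-r^2\sin\tfrac\Theta2\,\sin^2\!\left(\tfrac\Phi2+\tfrac\Theta4\right).
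$$

Averaging over $\alpha$ gives $F_e=\frac14+\frac12\sin^2(\Theta/2)$, which is Eq. (12).

More generally, let $f=|u|^2-|v|^2$, and suppose that

$$
u(\Phi+2\pi)=-u(\Phi),\qquad f(\Phi+\pi)=-f(\Phi).\tag{S2}
$$

At $\Theta=\pi$ and $\alpha=-\pi/2$, Eq. (S1) gives $k_\uparrow=|u(Y)|^2$ and $k_\downarrow^\dagger k_\downarrow=|v(Y)|^4$. Hence, for every magnon state,

$$
1-F=\tfrac13\langle1-f(Y)^2\rangle.\tag{S3}
$$

Finally, for any input $\phi$ with orthogonal state $\phi^\perp$, the infidelity is $\sum_o\|\langle\phi^\perp|K_o|\phi\rangle\|^2$, with the norm taken in the nuclear state. This is at most the summed squared Hilbert–Schmidt norm of the traceless parts of the $K_o$, which equals $2(1-F_e)=3(1-F)$.

## S3. Composite rotation and locking step

**Response function.** Let $k=(n+1)/2$, and define the maximally flat odd polynomial of degree $n$,

$$
f_n(x)=c_n\int_0^x(1-t^2)^{k-1}dt,\qquad f_n(1)=1.
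$$

It satisfies

$$
0\le1-f_n(x)^2\le(1-x^2)^k\qquad(|x|\le1).\tag{S4}
$$

The first inequality holds because $f_n$ is monotonic. For the second, set $h=f_n^2+(1-x^2)^k$. Then $h(0)=h(1)=1$ and $h'=2(1-x^2)^{k-1}(c_nf_n-kx)$. The last factor is concave on $[0,1]$ and vanishes at zero. It can therefore change sign only once, from positive to negative, and so $h\ge1$.

**Realization.** We use the standard factorization of composite rotations [14]. The Fejér–Riesz theorem states that a non-negative trigonometric polynomial of degree $n$ equals $|p(e^{i\Phi})|^2$ for some polynomial $p$ of degree at most $n$.

We apply it to $[1\pm f_n(\cos\Phi)]/2$ and multiply the two polynomials by $e^{-in\Phi/2}$ to obtain $u$ and $v$. They satisfy Eq. (S2), and $V=\sum_lV_le^{il\Phi/2}$ with $l=-n,-n+2,\dots,n$.

The extreme coefficients of the identities $V^\dagger V=1$ and $\det V=1$ give $V_{-n}^\dagger V_n=0$ and $\det V_{\pm n}=0$. There is thus a rank-one projector $Q$ with $QV_n=V_n$ and $QV_{-n}=0$. Multiplying $V$ on the left by $e^{-i\Phi/2}Q+e^{i\Phi/2}(1-Q)$ lowers its degree by one.

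By induction, $V$ is a constant rotation multiplied by $n$ rotations through $\Phi$ about fixed axes. Each of these is one sine train together with an electron rotation through $\alpha$. Equations (S3) and (S4) now give Eq. (13).

**Locking.** Let $Y'=Y+\pi/4$ and $z=\sin^2Y'$. Starting from $|{\uparrow}\rangle$, we apply $V(2Y')$, which takes a time $2nt_2$. It flips the electron with probability

$$
p(z)=\tfrac12\left[1-f_n(1-2z)\right].
$$

We then apply $e^{-i\sigma_zX/4}$, which takes $t_1/2$, and reset the electron. The new value of $Y$ is $Y'$ if the electron was not flipped and $Y'-\pi/2$ if it was. For any initial magnon state, the final state therefore obeys

$$
\langle\sin^{2k}Y\rangle\le\max_{0\le z\le1}\left\{[1-p(z)]\,z^k+p(z)(1-z)^k\right\}.
$$

The expression in braces is symmetric under $z\to1-z$, so we may take $z\ge1/2$. Equation (S4) then gives

$$
1-p=\tfrac12(1-|f_n|)\le\tfrac12(1-f_n^2)\le\tfrac12[4z(1-z)]^k.
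$$

Since $4z^2(1-z)\le16/27$, the maximum is at most

$$
\tfrac12(16/27)^k+2^{-k}\le\tfrac32(16/27)^k.
$$

With Eq. (13), this is the first term of Eq. (14). The exponential form follows from $n=(GT)^2/(7.5\pi^3)$ and $\ln(27/16)/(15\pi^3)>1/900$.

**Hot limit.** For $\bar n\to\infty$, $Y'$ is uniform modulo $\pi$, and the exact error is $1-F=\frac23\langle(1-p)\,[1-f_n(\cos Y')^2]\rangle$.

- For $n=1$, we have $1-p=1-z$ and $1-f_1^2=z$, which gives $1/12$.
- For $n=3$, we have $1-p=(1-z)^2(1+2z)$ and $1-f_3^2=z^2(3+z)/4$, which gives $85/3072$.

## S4. Finite ensembles

### A. Convergence to the oscillator limit

During a train, the electron branch $s=\pm1$ is conserved in the frame of the pulses, so the nuclei evolve independently. We rotate nucleus $j$ about $z$ through the angle

$$
\psi_j=\omega_jt+\tfrac12s\,a_j\cos\varphi\int^ty\,dt',
$$

where the integral runs from the start of the train. The Hamiltonian of that nucleus is then exactly

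$$
\tfrac12s\,b_j\,y(t)\left(I_x^j\cos\psi_j-I_y^j\sin\psi_j\right).\tag{S5}
$$

The integral of $y$ never exceeds $\pi/\omega$ in magnitude and vanishes at the end of each train. The Knight contribution to $\psi_j$ is therefore $O(1/N)$ and does not accumulate.

Summing over branches expresses $F_e$ as a finite linear combination of averages $\langle w^\dagger w'\rangle$. Here $w$ and $w'$ are the nuclear propagators of two branch histories. The coefficients depend only on the electron rotations and are the same as in the oscillator limit.

Each product has the form

$$
w^\dagger w'=\prod_j\exp(-i\boldsymbol\lambda^j\cdot\mathbf I^j).
$$

Every factor is generated by the transverse field (S5). Its integrated magnitude is $O(b_{\max}/G)=O(\ell)$, where $\ell=(NP)^{-1/2}$.

For small $\ell$ the Magnus series converges. Its terms are nested cross products of transverse vectors, so the odd orders are transverse and the even orders are longitudinal. Since $1/N\le\ell^2$, dropping the Knight phase does not affect the leading orders. For the register we thus have

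$$
\boldsymbol\lambda_\perp^j=b_j\boldsymbol\xi+O(\ell^3),\qquad\lambda_z^j=b_j^2\mathcal A+O(\ell^4),
$$

where $\boldsymbol\xi$ and $\mathcal A$ do not depend on $j$.

Each nuclear state is axially symmetric, so its average is even in $\boldsymbol\lambda_\perp^j$:

$$
\ln\langle e^{-i\boldsymbol\lambda^j\cdot\mathbf I^j}\rangle=-i\lambda_z^jm_j-\tfrac12|\boldsymbol\lambda_\perp^j|^2\langle(I_x^j)^2\rangle+O(\ell^4).
$$

For a spectator, $m_j=0$ and the integral $\int y\,e^{i\omega_jt}dt$ stays bounded by a constant [Eq. (S7)]. Hence $|\boldsymbol\lambda_\perp^j|=O(\ell^2)$, and its whole contribution is $O(\ell^4)$. Summing over all nuclei gives

$$
\langle w^\dagger w'\rangle=\exp\left[\mp iG^2\mathcal A-\tfrac12G^2|\boldsymbol\xi|^2\left(\bar n+\tfrac12\right)\right]+O(N\ell^4).
$$

The exponential is exactly the thermal-oscillator value, for which the Magnus series stops at second order. As $N\ell^4=1/NP^2$, this completes the proof of Eq. (14).

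The implied constant depends on the sequence, the shape of the coupling distribution, and the material constants in units of $\omega$. It does not depend on $N$ or $P$. Rounding the train lengths up to allowed values changes $T$ by a fraction $O(G/\omega)$, and a small adjustment of $\delta_{\rm oh}$ restores $\Theta=\pi$.

### B. Leading corrections for three trains

The third and fourth trains of the cycle act on branches fixed by the reset. Each $k_o$ is therefore $1/8$ times a sum of eight unitaries. These are labeled by the branch $s$ shared by the first and last trains, and by the branches $\mu,\mu'$ of the two sine trains.

The offset enters through $e^{i\alpha(\mu'-\mu)/2}$. Averaging over $\alpha$ splits the eight unitaries into groups of four, two and two. We use the identity

$$
\Big\|\sum_{i=1}^mw_i\Big\|^2=m^2-\sum_{i<l}\|w_i-w_l\|^2,\qquad\|O\|^2=\langle O^\dagger O\rangle.
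$$

With constant phases absorbed into the unitaries, it gives the exact relation

$$
F_e=\frac34-\frac1{64}\sum_{16\ \rm pairs}\|w-w'\|^2.\tag{S6}
$$

Every pair coincides in the oscillator limit at $\Theta=\pi$, because $F_e=3/4$ there. At fixed $P$, the Magnus expansion above gives $w^\dagger w'=e^{-i\Lambda}$, with

$$
\Lambda=\kappa(\hat\Theta-\pi)+\varepsilon+O(1/N).
$$

Here $\kappa$ is a number that depends on the pair, and $\varepsilon$ is the first-order spectator phase. The two terms are uncorrelated and of order $N^{-1/2}$. Thus

$$
\|w-w'\|^2=\kappa^2\operatorname{Var}\hat\Theta+\langle\varepsilon^2\rangle+O(N^{-3/2}).
$$

Expanding Eq. (12) about $\Theta=\pi$ fixes $\sum\kappa^2=8$.

For each $o$, four pairs differ only in $s$ and contribute $\chi_1^2$ each. Two differ only in the sine trains and contribute $\chi_2^2$ each. The last two differ in both, with opposite relative signs, and together contribute $2\chi_1^2+2\chi_2^2$. In total, $\sum\langle\varepsilon^2\rangle=12\chi_1^2+8\chi_2^2$. Inserting these sums into Eq. (S6) gives Eq. (15).

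## S5. Flip-flop transfer and cooling

In the oscillator limit, the interaction has the form $\Sigma(t)\,G\,(c\,e^{-i\omega t}+\text{h.c.})/\sqrt2$, where $c$ annihilates a magnon and $\|\Sigma\|=1/2$. Its commutator with $c$ has norm $G/\sqrt8$. The quantity $\sqrt{\langle c^\dagger c\rangle}$ can change no faster than this, which proves the cooling bound.

An excitation-conserving write has the Hamiltonian

$$
g(t)\sigma_+c+g^*(t)\sigma_-c^\dagger+\Delta(t)\sigma_z,\qquad|g|\le G/\sqrt8.
$$

Let $\pi_l$ be the transition probability within the doublet $\{|{\uparrow},l\rangle,|{\downarrow},l+1\rangle\}$, with $\pi_{-1}=0$. The coupling in this doublet is $g\sqrt{l+1}$. By Duhamel's formula, $\arcsin\sqrt{\pi_l}$ changes by at most $\int|g|\,dt$ per unit change of $\sqrt{l+1}$. Therefore

$$
|\pi_l-\pi_{l-1}|\le\frac{GT_w}{\sqrt8}\left(\sqrt{l+1}-\sqrt l\right).
$$

The thermal populations are $p_l=(1-\lambda)\lambda^l$, with $\lambda=\bar n/(\bar n+1)$. The inputs $|{\downarrow}\rangle$ and $|{\uparrow}\rangle$ leave diagonal magnon states whose populations differ by

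$$
(1+\lambda)(\pi_lp_l-\pi_{l-1}p_{l-1})\le2p_l\,|\pi_l-\pi_{l-1}|.
$$

Their trace distance $D$ is the sum of the positive differences. We also have

$$
\sum_lp_l\left(\sqrt{l+1}-\sqrt l\right)=(1-\lambda)\langle\sqrt{l+1}\rangle\le(\bar n+1)^{-1/2}.
$$

Hence $D\le GT_w/\sqrt{2(\bar n+1)}$.

The entanglement fidelity cannot exceed the mean probability of recovering these two inputs, which is at most $(1+D)/2$. This proves Eq. (7).

## S6. Parameters for the GaAs example

**Operating point.** With $t_1=5\pi/\omega$ and $t_2=10\pi/\omega$, Eq. (10) gives $\Theta=200\,G^2/\omega^2$. Setting $\Theta=\pi$ requires $G/2\pi=5.5$ MHz. Equation (8) is then solved by $\delta_{\rm oh}/2\pi=-1.08$ GHz, where $\omega_e/2\pi=1.96$ GHz and $\sin\varphi=0.317$.

The total register spin is $M=|\delta_{\rm oh}|/a\simeq3850$. It follows that $\operatorname{Var}\hat\Theta\simeq\pi^2(5N/4)/M^2=0.032$.

**Spectators.** A train of $q$ half periods imparts a phase of variance $\sum_jb_j^2\langle(I_x^j)^2\rangle|\tilde y_j|^2$, where $\tilde y_j=\int y\,e^{i\omega_jt}dt$. With $\rho=\omega_j/\omega$, summing the half periods gives

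$$
\omega_j|\tilde y_j|=\left|\frac{\sin[q\pi(\rho-1)/2]}{\sin[\pi(\rho-1)/2]}\right|\times
\begin{cases}4\sin^2(\pi\rho/4)&\text{cosine train},\\[2pt]2|\sin(\pi\rho/2)|&\text{sine train}.\end{cases}\tag{S7}
$$

We use the isotopic abundances and the hyperfine constants relative to arsenic [3,17]:

| | $^{69}$Ga | $^{71}$Ga |
|---|---|---|
| $\rho$ | 1.401 | 1.780 |
| Abundance | 0.604 | 0.396 |
| $a_j/a_{\rm As}$ | 0.84 | 1.07 |
| rms non-collinear field divided by $\omega_j$ | 0.20 | 0.17 |
| $\omega_j\lvert\tilde y_j\rvert$, cosine train, $q=5$ | 0.04 | 0.65 |
| $\omega_j\lvert\tilde y_j\rvert$, sine train, $q=10$ | 0.04 | 0.22 |

The rms phases per train are 0.108 and 0.038. For any storage time, $\chi_1\le0.22$ and $\chi_2\le0.08$, so the spectator terms in Eq. (15) total less than 0.007.

**Quadrupolar shifts.** These lie outside Eq. (1), and what follows is an estimate only. A satellite splitting $\omega_Q$ reduces the transverse autocorrelation of a weakly polarized spin-3/2 to $C(t)=\frac25+\frac35\cos\omega_Qt$.

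We treat the resulting mismatch between paired trains as an additional phase noise. For a write of length $T$ followed by an immediate read, it adds $2\langle X^2\rangle[1-C(2T-t_1)]$ to $\chi_1^2$ and $2\langle Y^2\rangle[1-C(T)]$ to $\chi_2^2$. Here $\langle X^2\rangle\simeq19$ and $\langle Y^2\rangle\simeq77$. For $\omega_Q/2\pi=75$ kHz the additions are 0.41 and 0.53, which correspond to a fidelity loss of about 0.1. This loss scales as $\omega_Q^2$.
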